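# Fractional mean field games: the sharp threshold for classical solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cirant and Goffi proved that the mean field game system with diffusion $(-\Delta)^s$ has classical solutions for $s>1/2$. We show that the exact range is $s\ge 1/2$, and that convexity of the Hamiltonian is unnecessary there. More generally, for jump diffusions with a radially nonincreasing kernel, classical solvability for all smooth data holds if and only if the jumps have unbounded variation. This includes operators strictly weaker than $(-\Delta)^{1/2}$. We also treat nonsymmetric and singular operators of order one, prove short-time uniqueness for every Lévy operator, and obtain the optimal vanishing viscosity rate.

## 1. Introduction and results

On $Q=\mathbb T^d\times[0,T]$ we study
$$
\begin{cases}
-\partial_tu-\mathcal Lu+H(x,Du)=F[m(t)], & u(T)=u_T,\\
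\partial_tm-\mathcal L^*m-\operatorname{div}(mD_pH(x,Du))=0, & m(0)=m_0.
\end{cases}\tag{1}
$$
Here $\mathcal L$ is the generator of a Lévy process $Z_t$:
$$
\mathcal L\varphi=\operatorname{tr}(aD^2\varphi)+\beta\cdot D\varphi+\int_{\mathbb R^d}\big(\varphi(x+z)-\varphi(x)-z\cdot D\varphi(x)1_{|z|\le1}\big)\nu(dz),
$$
with $a\ge0$ and $\langle\mathcal L\rangle:=|a|+|\beta|+\int 1\wedge|z|^2\,d\nu<\infty$. We write $\mathcal L_\sigma=\mathcal L+\sigma\Delta$.

### 1.1 Previously known results

This account is from memory; I could not search the literature.

For $\mathcal L=-(-\Delta)^s$ and convex $H$, Cirant and Goffi [CG] obtain solutions as subsequential vanishing viscosity limits. These are classical for $s>1/2$ and weak for $s\le1/2$. They prove uniqueness if $F$ is strictly monotone, or if $T$ is small and $s>1/2$.

The best later classical theory I know is that of Ersland–Jakobsen [EJ] and Jakobsen–Rutkowski [JR]. It covers nonsymmetric and anisotropic operators on $\mathbb R^d$, and existence does not require convexity. However, it requires order strictly above one: its hypotheses imply condition $(G_\kappa)$ below with $\kappa>1$. Chowdhury–Jakobsen–Krupski [CJK] allow low orders in a different model, where agents control the noise intensity rather than the drift.

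For scalar equations, Silvestre [S] proved $C^{1,\alpha}$ regularity for Hamilton–Jacobi equations at $s=1/2$. The fractal Burgers equation is regular for $s\ge1/2$ and forms shocks for $s<1/2$ [ADV, KNS]. Dabkowski–Kiselev–Silvestre–Vicol [DKSV] found the integral threshold for one-dimensional Burgers, for symmetric kernels satisfying further structural conditions.

### 1.2 Setting

Let $\mathcal P$ be the probability measures on $\mathbb T^d$, with the Kantorovich distance $\mathbf d_1$. Fix $\alpha\in(0,1)$. We always assume:

* **(A1)** $H\in C^3$ and $|D_xH|\le C_0(1+|p|)+C_1(p\cdot D_pH-H)$ for some $C_0,C_1\ge0$.
* **(A2)** $\|F[m]\|_{C^{2+\alpha}}\le C_F$ and $\|F[m]-F[m']\|_{C^1}\le C_F\mathbf d_1(m,m')$.
* **(A3)** $u_T\in C^{3+\alpha}$, and $m_0\in C^{2+\alpha}$ is a probability density.

These are weaker than the assumptions of [CG]. Indeed, their (H3) and periodicity give $|D_xH|\le C(1+|p|^\gamma)$, and their (H1) then gives (A1). Every $C^3$ function $H(p)$ also satisfies (A1).

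The data are *smooth* if $H,u_T,m_0\in C^\infty$ and $\sup_m\|F[m]\|_{C^k}<\infty$ for all $k$. The coupling is *monotone* if $\int(F[m]-F[m'])\,d(m-m')\ge0$, and *strictly monotone* if equality forces $m=m'$. Convexity of $H$ always refers to $p$.

A *solution* of (1) is a pair $(u,m)$ with the following properties. The function $u\in C(Q)$ is Lipschitz in $x$ and solves the first equation in the viscosity sense. The density $m\in C([0,T];\mathcal P)\cap L^1(Q)$ satisfies, with $B=D_pH(x,Du)$,
$$
\int\varphi(\tau)\,dm(\tau)-\int\varphi(0)\,dm_0=\int_0^\tau\!\!\int(\partial_t\varphi+\mathcal L\varphi-B\cdot D\varphi)\,dm\,dt\tag{2}
$$
for all $\tau\in[0,T]$ and $\varphi\in C^{2,1}(Q)$. Viscosity inequalities are tested at global extrema, with $\mathcal L$ applied to the test function. The solutions constructed in [CG] belong to this class.

We use two conditions on the noise.

**(O) Overlap.** There is a continuous nonincreasing $j:(0,r_0]\to[0,\infty)$ with $\int_0^{r_0}j=\infty$ such that, for $0<|h|\le r_0$, some positive measure $\mu_h$ of mass at least $j(|h|)$ has all its translates by $\theta h$, $0\le\theta\le1$, dominated by $\nu$.

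**$(G_\kappa)$ Gradient bound**, where $1\le\kappa\le2$. For $0<t\le1$ and $\varphi\in C_b^\infty(\mathbb R^d)$,
$$\|De^{t\mathcal L}\varphi\|_\infty\le C_Gt^{-1/\kappa}\|\varphi\|_\infty.$$

Both persist, with the same constants, under taking adjoints or adding another Lévy operator. Also, $(G_\kappa)$ implies $(G_1)$. The directions in which $Z$ has bounded variation form the subspace
$$
V=\Big\{e\in\mathbb R^d:\ ae=0,\ \int_{|z|\le1}|e\cdot z|\,d\nu<\infty\Big\}.
$$

We write $\|\cdot\|$ for the supremum norm, $[\cdot]_\theta$ for the spatial Hölder seminorm, and $|w|_\gamma=\sup_t\|w(t)\|_{C^\gamma}$.

### 1.3 New results

**Theorem 1 (existence and regularity).** There is $T_*>0$, independent of $\mathcal L$, with the following property. Suppose one of these holds:

1. condition (O);
2. condition $(G_1)$, with $H$ convex;
3. $T\le T_*$.

Then (1) has a solution, and every solution satisfies:

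* (a) $u\in C^{2,1}(Q)$ and $|u|_{2+\alpha}+|m|_\alpha\le C$.
* (b) If $(G_\kappa)$ holds and $\kappa+\alpha\ne2$, then $|u|_{3+\alpha}+|m|_{\kappa+\alpha}\le C$.
* (c) For smooth data, $u,m\in C^1([0,T];C^k)$ and $|u|_k+|m|_k\le C_k$ for all $k$.

The bounds are uniform for the operators $\mathcal L_\sigma$, $0\le\sigma\le1$.

**Theorem 2 (uniqueness and rate).** The solution is unique in case 3. It is unique in cases 1 and 2 if $H$ is convex and $F$ is monotone, neither necessarily strictly. In these situations, if $(G_1)$ holds or the data are smooth, the solutions $(u_\sigma,m_\sigma)$ for $\mathcal L_\sigma$ satisfy
$$
|u_\sigma-u|_1+\sup_t\mathbf d_1(m_\sigma(t),m(t))\le C\sigma,\qquad 0\le\sigma\le1.
$$
The order $\sigma$ is optimal.

**Theorem 3 (arbitrary noise and sharpness).** Let $H$ be convex, and let $\mathcal L$ and $T$ be arbitrary.

* (a) There is a solution with $u$ Lipschitz on $Q$ and semiconcave in $x$, and $m$ bounded. The solution is unique if $F$ is strictly monotone.
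* (b) If $V=\{0\}$, every solution has $Du\in C(Q)$.
* (c) Suppose $V=\mathbb R^d$ and $H(x,p)/|p|\to\infty$ uniformly as $|p|\to\infty$. Let $u_T=\lambda g_0$, with $g_0$ smooth and nonconstant. For all large $\lambda$, no solution has $u(\cdot,t)$ everywhere differentiable for every $t$.

**Corollary 4 (the system of [CG]).** Let $\mathcal L=-(-\Delta)^s$, $0<s<1$.

* If $s\ge1/2$, solutions exist and all are classical, with every term in (1) Hölder continuous on $Q$. Convexity is not needed.
* If $s<1/2$, then for every $H,F,m_0,T$ admitted in [CG] there is a smooth $u_T$ for which no classical solution exists.
* Uniqueness holds for $T\le T_*$ and every $s$, with $T_*$ independent of $s$.

**Corollary 5 (exact threshold).** Let $a=0$ and $\nu=K(|z|)\,dz$, with $K$ nonincreasing. Then (1) has a classical solution for all smooth data and all $T$ if and only if
$$\int_{|z|\le1}|z|K(|z|)\,dz=\infty.$$

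Theorem 1 gives global smooth solutions, for smooth data, in the following examples. They lie outside both the order-above-one theory and Silvestre's theorem.

* $K(r)=r^{-d-1}\log^{-\theta}(e+1/r)$ with $0<\theta\le1$. These operators are weaker than $(-\Delta)^{1/2}$.
* $\nu=|z|^{-d-1}1_\Gamma\,dz$ for an arbitrarily narrow, one-sided open cone $\Gamma$. To verify (O), choose a ball $B_2(z_0)\subset\Gamma$ and take $\mu_h=c|h|^{-d-1}1_{B_{|h|}(|h|z_0)}\,dz$.
* $\mathcal L=-\sum_i(-\partial_i^2)^{1/2}$ in dimension $d\ge2$, with $H$ convex. Its heat kernel is a product of Cauchy kernels, so $(G_1)$ holds.

**Credit for methods.** Proposition 3.3 uses the modulus of continuity method of [KNV, KNS, DKSV]. Its new ingredient is a telescoping estimate that needs no symmetry, scaling or doubling. Overlaps of translated Lévy measures are familiar from coupling theory [LW]. Combining semiconcavity with a bound on the operator goes back to Krylov and P.-L. Lions for degenerate Bellman equations. Proposition 3.5 is a paralinearization in the spirit of Bony. The monotonicity identity is due to Lasry–Lions [LL]. Theorem 3(a) is a routine extension of [CG], included for completeness.

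## 2. Linear estimates

We repeatedly use the following fact. If $W$ and $\partial_tW$ are continuous on a compact set times $[0,T]$, then $\max_\xi W(\xi,t)$ is Lipschitz. For a.e. $t$, its derivative equals $\partial_tW$ at any maximizer.

Put $\mathcal A=\partial_t-\mathcal L+B\cdot D$, with $B\in C(Q;\mathbb R^d)$. At a spatial maximum of $w\in C^{2,1}(Q)$ we have $Dw=0$ and $\mathcal Lw\le0$. Hence
$$
\max w(t)\le\max w(0)+\int_0^t\max\mathcal Aw(\tau)\,d\tau.\tag{3}
$$

**Lemma 2.1.** Let $w\in C^{2,1}(Q)$, let $B$ be $L$-Lipschitz in $x$, and let $0<\theta\le1$. If $[\mathcal Aw(t)]_\theta\le\zeta(t)$ with $\zeta$ continuous, then
$$[w(t)]_\theta\le e^{Lt}\Big([w(0)]_\theta+\int_0^t\zeta\Big).$$

*Proof.* Let $\Lambda'=L\Lambda+\zeta$ with $\Lambda(0)=[w(0)]_\theta$, and let $\eta>0$. Suppose
$$w(x,t)-w(y,t)-\Lambda(t)|x-y|^\theta-\eta t$$
has a positive maximum. There $t>0$ and $r=|x-y|>0$. Translating $x$ and $y$ together shows $\mathcal Lw(x)\le\mathcal Lw(y)$. Also $Dw(x)=Dw(y)$, and this vector has length $\theta\Lambda r^{\theta-1}$. Thus
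$$\Lambda'r^\theta+\eta\le\partial_t(w(x)-w(y))\le(L\Lambda+\zeta)r^\theta,$$
a contradiction. Let $\eta\to0$. ∎

Let $\phi_k=2^{kd}\phi(2^k\cdot)$ be Littlewood–Paley kernels, with spectrum in $\mathcal C_k=\{2^{k-1}\le|\xi|\le2^{k+1}\}$. We use two standard facts [BCD, Ch. 2]:

* $\|D\varphi\|\simeq2^k\|\varphi\|$ if $\varphi$ has spectrum in $\mathcal C_k$.
* $\|\varphi\|_{C^\gamma}\simeq\|\varphi\|+\sup_{k\ge0}2^{k\gamma}\|\phi_k*\varphi\|$ for noninteger $\gamma>0$.

**Lemma 2.2.** Assume $(G_\kappa)$, and let $w$ be smooth on $Q$.

(i) If $w$ has spatial spectrum in $\mathcal C_k$ and $k\ge k_0$, then
$$\|w\|\le2\|w(0)\|+C2^{-k\kappa}\|\mathcal Aw\|.$$

(ii) If $B$ is $L$-Lipschitz in $x$ and $\kappa+\alpha\ne2$, then
$$|w|_{\kappa+\alpha}\le C\big(\|w(0)\|_{C^{\kappa+\alpha}}+|\mathcal Aw|_\alpha\big).$$

The constants $k_0,C$ depend only on $d,\kappa,C_G$, bounds for $\langle\mathcal L\rangle$ and $\|B\|$, and a modulus of continuity of $B$ on $Q$. In (ii), $C$ also depends on $L,T,\alpha$.

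*Proof.* (i) Fix $(x_0,t_0)$, put $B_0=B(x_0,t_0)$, and let $P_t$ be the semigroup of $\mathcal L-B_0\cdot D$. Set $\tau=\Lambda2^{-k\kappa}$. If $\varphi$ has spectrum in $\mathcal C_k$ and $\tau\le1$, then
$$\|P_\tau\varphi\|\le C2^{-k}\|DP_\tau\varphi\|\le C\Lambda^{-1/\kappa}\|\varphi\|.$$
Fix $\Lambda$ so that the last coefficient is at most $1/4$. Duhamel's formula on $[(t_0-\tau)^+,t_0]$, with source $\mathcal Aw+(B_0-B)\cdot Dw$, gives
$$
|w(x_0,t_0)|\le\|w(0)\|+\tfrac14\|w\|+\tau\|\mathcal Aw\|+C\tau2^k\eta_k\|w\|,
$$
where
$$\eta_k=\sup_{t\le\tau\wedge t_0}\mathbb E\,|B(x_0+Z_t-tB_0,t_0-t)-B_0|.$$
Dynkin's formula for $1-e^{-|x|^2}$ gives $\mathbb E(1\wedge|Z_t|^2)\le C\langle\mathcal L\rangle t$. Hence $\eta_k\to0$, uniformly in $(x_0,t_0)$. Since $\tau2^k\le\Lambda$, the last term is at most $\|w\|/4$ for large $k$. Take the supremum over $(x_0,t_0)$.

(ii) We have
$$
\mathcal A(\phi_k*w)=\phi_k*\mathcal Aw+\int\phi_k(y)\,(B(x)-B(x-y))\cdot Dw(x-y)\,dy.
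$$
This is bounded by $C2^{-k\alpha}(|\mathcal Aw|_\alpha+\|Dw\|)$. Apply (i) for $k\ge k_0$, and use $\|\phi_k*w\|\le C\|w\|$ for $k<k_0$. We obtain the claim with an extra term $C|w|_1$. Since $\kappa+\alpha>1$, interpolation and (3) remove that term. ∎

For $\varepsilon>0$, the semigroup $e^{t\mathcal L_\varepsilon}=e^{\varepsilon t\Delta}e^{t\mathcal L}$ has the Hölder smoothing bounds of the heat semigroup. The usual Picard iteration and bootstrap therefore give a global smooth solution of
$$\partial_tw-\mathcal L_\varepsilon w=\Phi(x,t,w,Dw)$$
for smooth initial data and smooth $\Phi$ that is globally Lipschitz in $(w,Dw)$. All our smooth approximations are of this form.

## 3. The Hamilton–Jacobi equation

In this section time is reversed. Fix $\sigma\in[0,1]$ and $f\in C(Q)$ with $|f|_{2+\alpha}\le C_F$, and consider
$$
\partial_tu-\mathcal L_\sigma u+H(x,Du)=f,\qquad u(0)=g:=u_T.\tag{4}
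$$
Set
$$
\begin{aligned}
M_0&=\|g\|+T(C_F+\|H(\cdot,0)\|+1),\\
R&=e^{C_0T}\big(\|Dg\|+2C_1M_0+T((1+C_1)C_F+C_0+1)\big).
\end{aligned}\tag{5}
$$
Let $f_n,g_n$ be mollifications of $f,g$. Let $H_n$ be a mollification of $H$, multiplied by a fixed cutoff equal to one on $|p|\le R+1$. Let $u_n$ be the smooth solution for these data and the operator $\mathcal L_\varepsilon$, where $\varepsilon=\sigma+1/n$.

Throughout, $n$ is large and **constants are independent of $n$, $\sigma$ and $f$**. In a priori estimates we drop the index $n$ and write
$$B=D_pH(x,Du),\qquad\mathcal A=\partial_t-\mathcal L_\varepsilon+B\cdot D.$$

### 3.1 Basic estimates

**Lemma 3.1.** There are $C$ and $T_0\in(0,1]$, independent of $\mathcal L$, such that:

(i) $\|u_n\|\le M_0$, $\|Du_n\|\le R$ and $\|\partial_tu_n\|\le C(1+\langle\mathcal L\rangle)$.

(ii) If $H$ is convex, then $D^2u_n\le CI$.

(iii) If $T\le T_0$, then $\|D^2u_n\|\le C$.

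*Proof.* (i) Evaluating the equation at spatial extrema gives $\|u\|\le M_0$. For a unit vector $e$,
$$\mathcal Au=f+B\cdot Du-H,\qquad\mathcal Au_e=f_e-e\cdot D_xH.$$
On $|p|\le R+1$, the mollified Hamiltonian satisfies (A1) with an additive error at most one. As long as $\|Du(t)\|\le R+1$, we therefore have
$$\mathcal A(u_e-C_1u)\le(1+C_1)C_F+1+C_0(1+|Du|).$$
By (3) and Gronwall's lemma, $\|Du(t)\|\le R$ on that time interval. By continuity, the interval is all of $[0,T]$.

Next, $\mathcal A(\partial_tu-f)=\mathcal L_\varepsilon f-B\cdot Df$, and initially $\partial_tu-f=\mathcal L_\varepsilon g-H(x,Dg)$. So (3) bounds $\partial_tu$.

(ii) Differentiating twice gives
$$
\mathcal Au_{ee}=f_{ee}-H_{xx}[e,e]-2H_{xp}[e,D^2u\,e]-H_{pp}[D^2u\,e,D^2u\,e].\tag{6}
$$
Let $\lambda(t)=\max_{x,|e|=1}u_{ee}\ge0$. At a maximizer, $D^2u\,e=\lambda e$. Convexity then gives $\lambda'\le C(1+\lambda)$.

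(iii) By (6), $M(t)=\max_{x,|e|=1}|u_{ee}|$ satisfies $M'\le C(1+M)^2$, with $C$ uniform for $T\le1$. ∎

**Lemma 3.2.** The functions $u_n$ converge uniformly to the unique viscosity solution of (4).

*Proof.* The sequence is precompact by Lemma 3.1(i). Its limits are viscosity solutions, by the usual stability of strict extrema under uniform convergence.

Let $U$ be any continuous viscosity solution. Fix $\delta>0$, put $\eta=n^{-1/2}$, and maximize
$$U(x,t)-u_n(y,t)-\frac{|x-y|^2}{2\eta}-\frac{\delta}{T-t}.$$
At a maximizer, $|x-y|\le R\eta$ and $\Delta u_n(y,t)\ge-d/\eta$. If $t>0$, then $u_n(\cdot-x+y,\cdot)+\delta/(T-\cdot)$ is a test function for $U$ at $(x,t)$. Subtracting the equation for $u_n$ gives
$$\delta/T^2\le C\eta+d/(n\eta)+o(1),$$
which is false for large $n$.

So the maximum occurs at $t=0$, and $U-u_n\le\delta/(T-t)+o(1)$. The same argument applies to $u_n-U$. Hence every limit of $(u_n)$ equals $U$. ∎

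We recall an elementary fact about semiconcavity. If $\varphi_n\to\varphi$ uniformly, $D^2\varphi_n\le CI$, and $x_n\to x$, then limits of supergradients of $\varphi_n$ at $x_n$ are supergradients of $\varphi$ at $x$. For convex $H$ this has three consequences:

* $Du_n\to Du$ a.e., so (4) holds in distributions.
* $t\mapsto Du(t)$ is continuous in $L^1$.
* If every $u(\cdot,t)$ is everywhere differentiable, then $Du\in C(Q)$.

### 3.2 The Hessian bound under the overlap condition

**Proposition 3.3.** Under (O), $\|D^2u_n\|\le C$.

*Proof.* The vector field $v=Du$ satisfies $\mathcal Av=G$, where $G=Df-D_xH(x,v)$. Since $|v|\le R$, there is $A\ge1$ such that, at each time,
$$
|B(x)-B(y)|+|G(x)-G(y)|\le A\big(|x-y|+|v(x)-v(y)|\big).\tag{7}
$$

*Step 1: construction of a modulus.* Put $c=1/(16A)$. Since $j(0+)=\infty$, we can choose $r_1\le r_0/5$ with $cj(5r_1)\ge1$. Choose
$$M>\max\{2R,\ (1+\|D^2u_T\|)r_1,\ 2cr_1j(5r_1)\},$$
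and define
$$\Omega(r)=M-c\int_r^{r_1}j(5\rho)\,d\rho,\qquad0<r\le r_1.$$
The continuous function $\Omega(r)-2r\Omega'(r)$ is positive at $r_1$. It tends to $-\infty$ as $r\to0$, because $\int_0j=\infty$. Let $\delta>0$ be its largest zero, and set
$$
\omega(r)=\begin{cases}2cj(5\delta)\,r,&0\le r\le\delta,\\ \Omega(r),&\delta\le r\le r_1,\\ M,&r\ge r_1.\end{cases}
$$
Then $\omega$ is continuous, concave and nondecreasing. In particular, $\omega(r)\ge Mr/r_1$ on $[0,r_1]$. By the choice of $\delta$, the function $\omega(r)/\sqrt r$ is nonincreasing on $[\delta,\infty)$.

For $0<r<r_1$, put
$$\bar r=\max(r,\delta),\qquad N=\lceil4\bar r/r\rceil,\qquad J=j(5\bar r).$$
We have $4\bar r\le Nr\le5\bar r$ and $\omega(\bar r)/\bar r=\omega(r)/r$. Consequently
$$
\omega(Nr)\le\tfrac N2\,\omega(r),\qquad j(Nr)\ge J,\qquad1+\omega'(r+)\le3cJ.\tag{8}
$$

*Step 2: a touching point.* We claim that $|v(x,t)-v(y,t)|\le\omega(|x-y|)$ for all $x,y\in\mathbb R^d$ and all $t$. Otherwise
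$$e\cdot(v(x,t)-v(y,t))-\omega(|x-y|)$$
has a positive maximum $\eta$ over $x,y,t$ and unit vectors $e$. By the choice of $M$, a maximizer has $t>0$ and $0<r:=|x-y|<r_1$.

At this time, write $w=e\cdot v$, $h=x-y$, and
$$\ell=w(x)-w(y)=|v(x)-v(y)|=\omega(r)+\eta\ge r.$$
Maximality gives $Dw(x)=Dw(y)$ and $|Dw(x)|\le\omega'(r+)$.

*Step 3: the dissipation.* The function $\psi(z)=\ell-w(x+z)+w(y+z)$ is nonnegative and vanishes at zero. Thus
$$\mathcal L_\varepsilon w(y)-\mathcal L_\varepsilon w(x)=\mathcal L_\varepsilon\psi(0)\ge\int\psi\,d\nu.$$
For every $z$, telescoping, maximality and (8) give
$$
\sum_{i=0}^{N-1}\psi(z+ih)=N\ell-w(y+z+Nh)+w(y+z)\ge N\ell-\omega(Nr)-\eta\ge\frac{N\ell}2.
$$
Integrate against $\mu_{Nh}$. By (O), each of the $N$ terms on the left has integral at most $\int\psi\,d\nu$. Therefore $\int\psi\,d\nu\ge\ell J/2$.

*Step 4: contradiction.* Using the equation for $w$, together with (7) and (8),
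$$
0\le\partial_t(w(x)-w(y))\le-\tfrac12\ell J+2A\ell\,(1+\omega'(r+))\le\ell J\big(-\tfrac12+6Ac\big)<0.
$$
This proves the claim, and hence $\|D^2u\|\le2cj(5\delta)$. ∎

### 3.3 Convex Hamiltonians and singular noise

**Lemma 3.4.** If $H$ is convex and $V=\{0\}$, then the gradients $Du_n$ have a common modulus of continuity on $Q$, independent of $n,\sigma,f$.

*Proof.* By Lemma 3.1, every slice $\varphi=u_n(\cdot,t)$ satisfies $\|\varphi\|_{C^1}\le C$ and $D^2\varphi\le\lambda I$, for a fixed $\lambda$. Moreover,
$$\mathcal L\varphi=\partial_tu_n+H_n-f_n-\varepsilon\Delta\varphi\ge-C.$$
It follows that, for all $x$,
$$
\operatorname{tr}\big(a(\lambda I-D^2\varphi(x))\big)+\int_{|z|\le1}\Big(\varphi(x)+D\varphi(x)\cdot z+\tfrac\lambda2|z|^2-\varphi(x+z)\Big)d\nu\le C.\tag{9}
$$
The trace and the integrand are both nonnegative.

Suppose the gradients of these slices are not equicontinuous. Then there are slices $\varphi_i\to\varphi$ uniformly, and points $x_i,y_i\to x$, such that $D\varphi_i(x_i)\to p$ and $D\varphi_i(y_i)\to q\ne p$. Define
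$$S_p(z)=\varphi(x)+p\cdot z+\tfrac\lambda2|z|^2-\varphi(x+z),$$
and define $S_q$ likewise. Both are nonnegative. By (9) and Fatou's lemma, both are $\nu$-integrable on the unit ball. Since
$$|(p-q)\cdot z|=|S_p(z)-S_q(z)|\le S_p(z)+S_q(z),$$
so is $|(p-q)\cdot z|$.

If $\xi$ is an eigenvector of $a$ with positive eigenvalue, (9) bounds $\partial_{\xi\xi}\varphi_i$ uniformly. Then $(S_p+S_q)(\tau\xi)=O(\tau^2)$, which forces $(p-q)\cdot\xi=0$. Thus $p-q\in V$, a contradiction.

So there is a common bounded spatial modulus $\omega_0$. Comparing gradients with difference quotients of step $r$ gives
$$
|Du_n(x,t)-Du_n(x,t')|\le2\omega_0(r)+C|t-t'|/r.\tag{10}
$$
Take $r=|t-t'|^{1/2}$. ∎

**Proposition 3.5.** If $H$ is convex and $(G_1)$ holds, then $\|D^2u_n\|\le C$.

*Proof.* Apply $(G_1)$ to $\cos(\xi\cdot x)$ with $t=2C_G/|\xi|$. For large $|\xi|$ this gives
$$a\xi\cdot\xi+\int(1-\cos(\xi\cdot z))\,d\nu\ge c|\xi|.$$
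Along a nonzero direction in $V$, the left side is $o(|\xi|)$ by dominated convergence. Hence $V=\{0\}$. By Lemma 3.4, $v=Du$ and $B$ have uniform moduli of continuity, so Lemma 2.2(i) applies with uniform constants.

Let $u^k=\phi_k*u$. Then
$$\mathcal Au^k=\phi_k*f-\big(\phi_k*H(\cdot,v)-B\cdot(\phi_k*v)\big).$$
Expand $H(x-y,v(x-y))$ to first order at $(x,v(x))$. Since $\int\phi_k=0$ and $\int y\,\phi_k=0$, the expression in parentheses is bounded by
$$C\int|\phi_k(y)|\big(|y|^2+|v(x-y)-v(x)|^2\big)dy.$$
Also $\|\phi_k*f\|\le C2^{-2k}$ and $\|\phi_k*g\|\le C2^{-3k}$. Hence, for $k\ge k_0$,
$$
\|u^k\|\le C2^{-3k}+C2^{-k}\int|\phi_k(y)|\,\|v(\cdot-y)-v\|^2dy.\tag{11}
$$

Let $Y=|u|_{7/4}$, which is finite because $u$ is smooth. Bound the square in (11) by $CY\omega_0(|y|)|y|^{3/4}$. This gives
$$2^{7k/4}\|u^k\|\le C+o(1)\,Y\qquad(k\to\infty),$$
with a uniform $o(1)$. Any fixed number of low frequencies is controlled by $\|u\|$. Thus $Y\le C+Y/2$, so $Y\le C$.

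The square in (11) is now at most $C|y|^{3/2}$. Therefore $\|u^k\|\le C2^{-5k/2}$, and $|u|_{5/2}\le C$. ∎

### 3.4 Higher regularity

**Proposition 3.6.** Assume case 1 or 2 of Theorem 1, or $T\le T_0$. Then the solution of (4) belongs to $C^{2,1}(Q)$ and $|u|_{2+\alpha}\le C$. Under $(G_1)$, also $|u|_{3+\alpha}\le C$. If $H,g$ are smooth and all $|f|_k$ are bounded, then all $|u|_k$ are bounded.

*Proof.* In each case $\|D^2u_n\|\le C$, so $B$ is uniformly Lipschitz in $x$. Since $H\in C^3$, equation (6) gives
$$\|\mathcal Au_{ee}(t)\|_{C^\alpha}\le C\big(1+[D^2u(t)]_\alpha\big).$$
Lemma 2.1 and Gronwall's lemma bound $|u_n|_{2+\alpha}$. By interpolation, $u_n\to u$ in $C([0,T];C^2)$. The equation then gives uniform convergence of $\partial_tu_n$.

Under $(G_1)$, apply Lemma 2.2(ii) to (6). The required time modulus of $B$ comes from (10), with $\omega_0(r)=Cr$.

Finally, let $k\ge3$ and suppose derivatives of order below $k$ are bounded. Differentiating $k$ times gives $|\mathcal AD^ku|\le C_k(1+|D^ku|)$. Conclude by (3), Gronwall's lemma and induction. ∎

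## 4. The Fokker–Planck equation

**Lemma 4.1.** Let $B\in C(Q)$ with $|B|_{1+\alpha}<\infty$.

(i) Equation (2) has a solution $m\in C([0,T];\mathcal P)\cap C(Q)$ satisfying
$$
0\le m\le\|m_0\|e^{T\|(\operatorname{div}B)^+\|},\qquad|m|_\alpha\le C,\qquad\mathbf d_1(m(t),m(t'))\le C'|t-t'|^{1/2}.
$$
Here $C$ is independent of $\mathcal L$, and $C'$ depends only on $d$ and bounds for $\|B\|$ and $\langle\mathcal L\rangle$. Under $(G_\kappa)$ with $\kappa+\alpha\ne2$, the norm $|m|_{\kappa+\alpha}$ is bounded in terms of $m_0$, $|B|_{1+\alpha}$ and the quantities in Lemma 2.2. If $m_0$ is smooth and all $|B|_k$ are bounded, so are all $|m|_k$.

(ii) Let $E\in L^1(Q;\mathbb R^d)$. Suppose $\hat m\in C([0,T];\mathcal P)$ solves
$$\partial_t\hat m-\mathcal L^*\hat m-\operatorname{div}(\hat mB)=\operatorname{div}E,\qquad\hat m(0)=m_0,$$
weakly. Then
$$\sup_t\mathbf d_1(m(t),\hat m(t))\le e^{T\|DB\|}\|E\|_{L^1(Q)}.$$
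In particular, the solution in (i) is unique.

*Proof.* (i) Mollify $B$ and $m_0$, and solve
$$\partial_tm_n-\mathcal L_{1/n}^*m_n-B_n\cdot Dm_n=m_n\operatorname{div}B_n.$$
Mass is conserved, and the maximum principle gives the pointwise bounds. Lemma 2.1 and Gronwall's lemma bound $|m_n|_\alpha$. Under $(G_\kappa)$, Lemma 2.2(ii) then bounds $|m_n|_{\kappa+\alpha}$. For smooth data, differentiate the equation and use (3) inductively.

For time continuity, test the equation with a 1-Lipschitz function mollified at scale $\eta\le1$. This yields
$$\mathbf d_1(m_n(t),m_n(t'))\le2\eta+C|t-t'|/\eta.$$
Optimize in $\eta$. Together with the $C^\alpha$ bound, this gives a uniformly convergent subsequence, whose limit solves (2).

(ii) Let $\psi$ be smooth and 1-Lipschitz. Solve
$$\partial_t\varphi+\mathcal L_{1/n}\varphi-B_i\cdot D\varphi=0,\qquad\varphi(\tau)=\psi,$$
where $B_i$ is a mollification of $B$. Lemma 2.1 gives $\|D\varphi\|\le e^{T\|DB\|}$. Differentiation and (3) give $\|D^2\varphi\|\le C(i)$, independently of $n$. Testing both equations with $\varphi$,
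$$
\Big|\int\psi\,d(\hat m-m)(\tau)\Big|\le e^{T\|DB\|}\big(\|E\|_{L^1}+2T\|B-B_i\|\big)+C(i)/n.
$$
Let $n\to\infty$, then $i\to\infty$, and take the supremum over $\psi$. ∎

## 5. Proofs of the main results

We return to the original time direction. Suppose $u,\tilde u\in C^{2,1}(Q)$ solve the Hamilton–Jacobi equation with the same operator and terminal value, and with right sides $f,\tilde f$. Their difference solves a linear equation with drift
$$\int_0^1D_pH\big(x,Du+\theta(D\tilde u-Du)\big)\,d\theta,$$
which is Lipschitz in $x$. So (3) and Lemma 2.1 give
$$
|\tilde u-u|_1\le CT\,|\tilde f-f|_1.\tag{12}
$$
Here $C$ depends only on $H$ and upper bounds for $T,|u|_2,|\tilde u|_2$.

### Proof of Theorem 1

We will choose $T_*\le T_0$. Let $\mathcal M$ be the set of $\mu\in C([0,T];\mathcal P)$ with
$$\mathbf d_1(\mu(t),\mu(t'))\le C'|t-t'|^{1/2},$$
where $C'$ comes from Lemma 4.1 for the drift bound $\sup_{x,|p|\le R}|D_pH|$. This set is convex and compact.

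Given $\mu\in\mathcal M$, let $u$ solve the Hamilton–Jacobi equation with right side $F[\mu(t)]$. By Proposition 3.6, Lemma 4.1 applies to $B=D_pH(x,Du)$ and produces $m\in\mathcal M$. The map $\mu\mapsto m$ is continuous by (A2), (12) and Lemma 4.1(ii). Schauder's theorem gives a fixed point, hence a solution.

Now take any solution $(u,m)$. By Lemma 3.2, $u$ is the function constructed in Section 3 for $f=F[m]$. By Lemma 4.1(ii), $m$ is the density constructed in Lemma 4.1(i). Proposition 3.6 and Lemma 4.1 therefore give all the stated bounds, uniformly in $\sigma$.

For smooth data, interpolation shows that $u$, $m$ and $F[m]$ are continuous in time with values in every $C^k$. The equations give the same for $\partial_tu$ and $\partial_tm$. ∎

### Proof of Theorem 2

Let $(u,m)$ and $(\tilde u,\tilde m)$ be solutions for $\mathcal L$ and $\mathcal L_\sigma$, with drifts $B$ and $\tilde B$. Put
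$$w=\tilde u-u,\qquad W=|w|_1,\qquad X=\sup_t\mathbf d_1(\tilde m(t),m(t)).$$
For uniqueness, take $\sigma=0$. When $\sigma>0$, the additional hypothesis and Theorem 1 give $|u|_3+|m|_1<\infty$. Set $\rho=\sigma(|u|_3+|m|_1)$ in that case, and $\rho=0$ when $\sigma=0$.

The function $u$ solves the equation for $\mathcal L_\sigma$ with right side $F[m]-\sigma\Delta u$. The density $m$ solves the equation for $(\mathcal L_\sigma,\tilde B)$ with error field $E=m(B-\tilde B)-\sigma Dm$. Hence (12) and Lemma 4.1(ii) give
$$
W\le CT(X+\rho),\qquad X\le C\iint_Qm|B-\tilde B|+CT\rho.\tag{13}
$$

*Short time.* Since $|B-\tilde B|\le CW$, we get
$$W+X\le CT(W+X+\rho).$$
By Lemma 3.1(iii), $C$ is independent of $\mathcal L$ and of $T\le T_0$. Choose $T_*\le T_0$ with $CT_*\le1/2$. Then $W+X\le\rho$.

*Monotone case.* Define
$$
\mathcal E=H(x,D\tilde u)-H(x,Du)-B\cdot Dw,\qquad
\tilde{\mathcal E}=H(x,Du)-H(x,D\tilde u)+\tilde B\cdot Dw.
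$$
Both are nonnegative by convexity. We also have $\mathcal E\ge c|B-\tilde B|^2$. To see this, consider the nonnegative function
$$\Phi(q)=H(x,q)-H(x,Du)-B\cdot(q-Du).$$
Its gradient at $D\tilde u$ is $\xi=\tilde B-B$. If $\Lambda\ge1$ bounds $2|D_pH|$ and $|D^2_{pp}H|$ on $|p|\le R+1$, then
$$0\le\Phi(D\tilde u-\xi/\Lambda)\le\mathcal E-|\xi|^2/(2\Lambda).$$

Test both Fokker–Planck equations with $w$ and subtract:
$$
\iint_Q\Big(m\mathcal E+\tilde m\tilde{\mathcal E}+(F[\tilde m]-F[m])(\tilde m-m)\Big)
=\sigma\iint_Q\big(m\Delta w-(\tilde m-m)\Delta u\big).\tag{14}
$$
After integrating $m\Delta w$ by parts, the right side is at most $C\rho(W+X)$. Monotonicity, Cauchy–Schwarz and (13) now give
$$X^2\le C\iint_Qm|B-\tilde B|^2+C\rho^2\le C\rho(X+\rho).$$
Thus $W+X\le C\rho$. This proves uniqueness and the rate in both situations.

*Optimality.* Take $\mathcal L=-(-\Delta)^s$, $H=|p|^2/2$, $F=0$, $u_T=0$ and $m_0=1+\cos2\pi x_1$. Then $u_\sigma=0$ and
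$$m_\sigma=1+e^{-((2\pi)^{2s}+4\pi^2\sigma)t}\cos2\pi x_1,$$
so $X\ge c\sigma$. ∎

### Proof of Theorem 3

(a) The operators $\mathcal L-\eta(-\Delta)^{1/2}$, $0<\eta\le1$, satisfy (O), by the cone example in Section 1.3. Let $(u^\eta,m^\eta)$ be solutions given by Theorem 1. By Lemma 3.1, the $u^\eta$ are uniformly Lipschitz and semiconcave. Convexity gives
$$\operatorname{div}D_pH(x,Du^\eta)=\operatorname{tr}H_{xp}+\operatorname{tr}(H_{pp}D^2u^\eta)\le C.$$
By Lemma 4.1, the $m^\eta$ are uniformly bounded and equicontinuous in $\mathbf d_1$.

Along a subsequence $\eta\to0$, we have $u^\eta\to u$ uniformly and $Du^\eta\to Du$ a.e. Also $m^\eta\to m$ in $C([0,T];\mathcal P)$ and weakly-* in $L^\infty$. These convergences pass both equations to the limit.

For uniqueness, take two solutions. Their value functions satisfy the equation in distributions, with bounded gradients that are continuous in time in $L^1$. Spatial mollifications of their difference $w$ thus belong to $C^{2,1}(Q)$ and are admissible in (2). Mollification commutes with $\partial_t+\mathcal L$, so dominated convergence yields (14) with $\sigma=0$. Strict monotonicity gives $m=\tilde m$, and Lemma 3.2 gives $u=\tilde u$.

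(b) This follows from Lemmas 3.2 and 3.4.

(c) Reverse time as in Section 3, and suppose every $u(\cdot,t)$ is everywhere differentiable. Then $Du\in C(Q)$. Since $V=\mathbb R^d$, the operator $\mathcal L$ is bounded from $C^1(\mathbb T^d)$ to $C(\mathbb T^d)$. The distributional equation therefore shows that $u\in C^1(Q)$ and
$$\partial_tu+H(x,Du)=E,\qquad E:=f+\mathcal Lu.$$
By (5), $\|E\|\le C_2(1+\lambda)$ with $C_2$ independent of $\lambda$.

Fix $\tau\in(0,T]$ with $4C_2\tau\le\operatorname{osc}g_0$. At a spatial maximum we have $Du=0$. Differentiating $\max u(t)$ thus gives
$$\max u(\tau)\ge\lambda\max g_0-\tau\big(\|H(\cdot,0)\|+\|E\|\big).$$

On the other hand, every point can be reached in time $\tau$ from a minimum point of $g_0$, along a segment of speed at most $\sqrt d/\tau$. Along that segment, the derivative of $u$ is at most $C_\tau+\|E\|$, where
$$C_\tau=\sup_{x,p}\big(\sqrt d\,|p|/\tau-H(x,p)\big)<\infty$$
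by superlinearity. Hence
$$\max u(\tau)\le\lambda\min g_0+\tau(C_\tau+\|E\|).$$
Combining the two bounds,
$$\lambda\operatorname{osc}g_0\le\tfrac12(1+\lambda)\operatorname{osc}g_0+\tau\big(C_\tau+\|H(\cdot,0)\|\big).$$
This is false for large $\lambda$. ∎

### Proof of Corollary 5

Take $\mu_h=\min\{K(|z|),K(|z+h|)\}\,dz$. Its translates by $\theta h$ are dominated by $\nu$, because $K$ is nonincreasing and the norm on a segment is largest at an endpoint. Splitting $\mathbb R^d$ along the hyperplane $|z|=|z+h|$ shows that its mass is $j(|h|)$, where
$$j(r)=\nu\{|z_1|>r/2\}.$$
This function is continuous and nonincreasing, and
$$\int_0^1j=\int\min(1,2|z_1|)\,d\nu.$$

If $\int_{|z|\le1}|z|\,d\nu=\infty$, rotational symmetry shows that (O) holds, and Theorem 1(c) applies. Otherwise $V=\mathbb R^d$, and Theorem 3(c) gives smooth data with no classical solution. ∎

### Proof of Corollary 4

For $s\ge1/2$, condition (O) holds by the preceding proof. Condition $(G_{2s})$ holds by scaling, since the fractional heat kernel has an integrable gradient. Decrease $\alpha$ so that $2s+\alpha<2$. Theorem 1 gives existence and, for every solution,
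$$|u|_{3+\alpha}+|m|_{2s+\alpha}\le C.$$

Recall that $(-\Delta)^s:C^{2s+\gamma}\to C^\gamma$ is bounded for $0<\gamma\le\alpha$. The equations therefore bound $\partial_tu$ and $\partial_tm$. By interpolation, $(u,m)$ is Hölder continuous in time with values in $C^3\times C^{2s+\alpha/2}$. Together with (A2), this makes every term in (1) Hölder continuous on $Q$.

For $s<1/2$ we have $V=\mathbb R^d$. The Hamiltonians of [CG] are convex and superlinear, so Theorem 3(c) applies. The last assertion is case 3 of Theorem 2. ∎

**What is not claimed.** The characterization of classical solvability is complete for fractional Laplacians and for radially nonincreasing kernels. If $V=\{0\}$ but neither (O) nor $(G_1)$ holds, we prove only continuity of $Du$ for large $T$ and convex $H$. Local couplings and the whole-space problem are not treated.

## References

* **[ADV]** N. Alibaud, J. Droniou, J. Vovelle, Occurrence and non-appearance of shocks in fractal Burgers equations, *J. Hyperbolic Differ. Equ.* 4 (2007).
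* **[BCD]** H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
* **[CG]** M. Cirant, A. Goffi, On the existence and uniqueness of solutions to time-dependent fractional MFG, *SIAM J. Math. Anal.* 51 (2019).
* **[CJK]** I. Chowdhury, E. R. Jakobsen, M. Krupski, On fully nonlinear parabolic mean field games with nonlocal and local diffusions, *SIAM J. Math. Anal.* 56 (2024).
* **[DKSV]** M. Dabkowski, A. Kiselev, L. Silvestre, V. Vicol, Global well-posedness of slightly supercritical active scalar equations, *Anal. PDE* 7 (2014).
* **[EJ]** O. Ersland, E. R. Jakobsen, On fractional and nonlocal parabolic mean field games in the whole space, *J. Differential Equations* 301 (2021).
* **[JR]** E. R. Jakobsen, A. Rutkowski, The master equation for mean field game systems with fractional and nonlocal diffusions, arXiv, 2023.
* **[KNS]** A. Kiselev, F. Nazarov, R. Shterenberg, Blow up and regularity for fractal Burgers equation, *Dyn. Partial Differ. Equ.* 5 (2008).
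* **[KNV]** A. Kiselev, F. Nazarov, A. Volberg, Global well-posedness for the critical 2D dissipative quasi-geostrophic equation, *Invent. Math.* 167 (2007).
* **[LL]** J.-M. Lasry, P.-L. Lions, Mean field games, *Jpn. J. Math.* 2 (2007).
* **[LW]** D. Luo, J. Wang, Refined basic couplings and Wasserstein-type distances for SDEs with Lévy noises, *Stochastic Process. Appl.* 129 (2019).
* **[S]** L. Silvestre, On the differentiability of the solution to the Hamilton–Jacobi equation with critical fractional diffusion, *Adv. Math.* 226 (2011).
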